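# Stability and dissipative pinning of solitons in the strongly driven Ablowitz-Ladik lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bright solitons of the damped Ablowitz-Ladik (AL) lattice with a strong rapid drive are studied without the adiabatic approximation. For the averaged equation we prove that stability is decided by one critical damping, with explicit bounds valid for all amplitudes and centers. For the original equation we prove that solutions near a stable soliton family converge to exact time-periodic solitons. Without damping, the freedom of the soliton center survives the drive exactly. With damping it is lost: for weak drive and damping only the site-centered and bond-centered solitons remain, and they exchange stability at the propagation constant $\omega=\sqrt2$.

## I. Introduction

A rapid periodic force can sustain localized states in a lossy nonlinear lattice. Garnier, Abdullaev and Salerno [1] studied this effect in the model
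$$
i\dot u_n+u_{n+1}+u_{n-1}-(2+\omega)u_n+|u_n|^2\big[(1-\chi)(u_{n+1}+u_{n-1})+2\chi u_n\big]=\frac1\varepsilon f\Big(\frac t\varepsilon\Big)-i\gamma u_n, \tag{1}
$$
which has the AL nonlinearity for $\chi=0$ and the discrete nonlinear Schrödinger (DNLS) nonlinearity for $\chi=1$. Formal averaging led them to a parametrically driven lattice. For weak effective drive and damping, adiabatic perturbation theory and simulations then indicated a stable soliton, whose center is arbitrary when $\chi=0$. That method keeps only four soliton parameters. It does not control the radiation, the range of stability, or the error of averaging.

Two related systems have been studied further. The first is the continuous parametrically driven NLS equation. Its soliton has an oscillatory instability caused by the coupling to radiation [2,3], and Hu and Shen [4] recently proved explicit conditions for its spectral stability. The second is the parametrically driven DNLS lattice, treated numerically and near the anti-continuum limit in [5,6]. Breathers of the driven damped AL lattice were studied in [7]. We know of no rigorous stability result for the solitons of (1), nor of any analysis of them beyond the averaged equation.

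In this paper we treat (1) for $\chi=0$ and for small $\chi>0$.

* The averaged soliton has a sharp damping threshold, with explicit bounds that require no small parameter. At large amplitude the threshold has a closed form and depends on the center (Theorem 1).
* The original equation has exact periodic solitons, which attract all nearby solutions in the stable region (Theorem 2).
* For $\gamma=\chi=0$ these solitons exist with every center (Theorem 3).
* For $\gamma>0$ the center drifts, although the averaged AL equation has no Peierls-Nabarro barrier. We compute the drift, which can also reverse the pinning due to $\chi$ (Theorem 4).

Section II replaces averaging by an exact change of variables. Section III is devoted to the averaged lattice, and Section IV to Eq. (1).

## II. Averaging

### A. Exact reduction

Brackets $\langle\cdot\rangle$ denote the mean over $\tau=t/\varepsilon$, and $\mathcal IZ$ is the zero-mean primitive of $Z-\langle Z\rangle$. We take $f=F'$ and $F=\sqrt\delta\,F_0$, where $F_0$ is real, $C^1$ and even, with
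$$F_0(\tau+\tfrac12)=-F_0(\tau),\qquad \langle F_0^2\rangle=\tfrac12 .$$
Thus $\delta=2\langle F^2\rangle$, as in [1]. Put $J=\langle(\mathcal IF_0)^2\rangle$. For $F_0=\cos2\pi\tau$ one has $J=1/(8\pi^2)$.

Let $(Su)_n=u_{n+1}+u_{n-1}$, and let $\mathbf 1$ be the constant sequence. On the real Banach space $E=\mathbb C\mathbf 1\oplus\ell^2$, Eq. (1) reads $\dot u=X(u)-i\varepsilon^{-1}f\mathbf 1$, with the polynomial vector field
$$X(u)=i\big[Su-(2+\omega)u+|u|^2((1-\chi)Su+2\chi u)\big]-\gamma u .$$
For $a$ in a fixed ball of $E$ and small $|\varepsilon|$, the contraction principle defines a periodic function $\tilde a(a,\tau)=O(\varepsilon)$ and a vector $G(a)$ by
$$
\tilde a=\varepsilon\,\mathcal IX(a+\tilde a-iF\mathbf 1),\qquad G(a)=\langle X(a+\tilde a-iF\mathbf 1)\rangle .
$$
Both are real analytic in $a,\varepsilon,\chi,\gamma,\sqrt\delta$. Since $\tilde a_\tau=\varepsilon(X-G)$, the substitution $u=a+\tilde a(a,t/\varepsilon)-iF\mathbf 1$ turns (1) exactly into
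$$
(I+\partial_a\tilde a)\,\dot a=G(a). \tag{2}
$$
Zeros of $G$ therefore give $\varepsilon$-periodic solutions of (1).

Uniqueness of $\tilde a$ gives the following symmetries.

* $G$ commutes with lattice shifts and reflections.
* $G$ is odd in $a$ and even in $\sqrt\delta$ (use $\tau\to\tau+\frac12$).
* $G$ is even in $\varepsilon$ (use $\tau\to-\tau$).
* If $\gamma=0$, then $G(\bar a)=-\overline{G(a)}$ (use $\tau\to\frac12-\tau$).

In particular $G(0)=0$, which gives a uniform periodic background $b(t)\mathbf 1$ with $b=-iF+O(\varepsilon)$. The uniform parts of $\tilde a$ and $G$ depend only on the uniform part of $a$. Hence (2) is an equation in $\ell^2$, and it describes the solutions with $u-b\mathbf 1\in\ell^2$.

Put $K=1+\delta/2$. Expansion gives $G=G_0+\chi G_\chi+\varepsilon^2G_2+O((\chi+\varepsilon^2)^2)$, with
$$
\begin{aligned}
G_0&=i\big[(K+|a|^2)Sa-(2+\omega-\delta)a-\delta\bar a\big]-\gamma a,\\
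G_\chi&=-i(|a|^2+\delta/2)(S-2)a,\\
G_2&=\big\langle Z'\,\mathcal I(Z'\mathcal IZ)+\tfrac12Z''(\mathcal IZ,\mathcal IZ)\big\rangle .
\end{aligned}\tag{3}
$$
Here $Z,Z',Z''$ are $X$ and its first two derivatives at $a-iF\mathbf 1$, for $\chi=0$. With $a=\sqrt KA$ and $T=Kt$, the equation $\dot a=G_0(a)$ becomes the parametric AL equation of [1]:
$$
iA_T+(1+|A|^2)SA-(2+\Omega)A=\Delta\bar A-i\Gamma A,\qquad (\Omega,\Delta,\Gamma)=\frac{(\omega-2\delta,\ \delta,\ \gamma)}{K}. \tag{4}
$$

### B. The momentum

For $u=b\mathbf 1+\xi$ with $\xi\in\ell^2$, define $P(u)=\operatorname{Im}\sum\bar\xi_n\xi_{n+1}$. If $\xi$ has finite support, then
$$dP(u)\zeta=\operatorname{Im}\sum\bar\zeta_n(u_{n+1}-u_{n-1}).$$
For $\chi=0$ the conservative part of $X$ contributes
$$
-\sum\Big[(1+|u_n|^2)(|u_{n+1}|^2-|u_{n-1}|^2)-(2+\omega)\operatorname{Re}\bar u_n(u_{n+1}-u_{n-1})\Big],
$$
which telescopes to zero. By density, $dP(u)X(u)=-2\gamma P(u)$ on $E$. The uniform drive does not change $P$, so $\dot P=-2\gamma P$ holds exactly for (1) with $\chi=0$. The continuous analogue of this law is well known [8].

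Now freeze $a$, differentiate $P(a+\tilde a)$ in $\tau$, and average. Since $P$ is quadratic, we obtain
$$
dP(a)\,G(a)=-2\gamma\big[P(a)+\langle P(\tilde a)\rangle\big]\qquad(\chi=0). \tag{5}
$$

## III. The parametrically driven AL lattice

### A. Solitons and their linearization

Let $0\le\Gamma<\Delta$. Define $h>0$, $\sigma$ and $\beta>0$ by
$$\Delta e^{-2i\sigma}=h+i\Gamma,\qquad \mu:=2+\Omega+h=2\cosh\beta ,$$
and put $\Lambda=\mu-2$, which we assume positive. We abbreviate
$$s=\sinh\beta,\quad c=\cosh\beta,\quad g=\tanh\beta,\quad C_n=\cosh\beta(n-x),\quad t_n=\tanh\beta(n-x).$$
The upper-branch soliton of [1] is $A=e^{i\sigma}q$, where $q_n=s/C_n$ and $x\in\mathbb R$.

Write $q'=\partial_xq$, $W=1+q^2$, $\rho=q^2/W$ and
$$\theta(x)=\sum_n\operatorname{sech}^2\beta(n-x).$$
From $C_{n\pm1}=C_n(c\pm st_n)$ we get
$$
W_n=\frac{C_{n+1}C_{n-1}}{C_n^2},\quad WSq=\mu q,\quad W_n(q_{n-1}-q_{n+1})=\frac{2s}\beta q_n',\quad \rho_n=\frac g2(t_{n+1}-t_{n-1}). \tag{6}
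$$
Telescoping, together with $1-t_{n+1}t_{n-1}=(t_{n+1}-t_{n-1})\coth2\beta$, gives
$$
\sum\ln W_n=2\beta,\quad\sum n\ln W_n=2\beta x,\quad\sum\rho_n=2g,\quad\sum\rho_n^2=g^2\Big(g+\frac1g-\frac\theta2\Big). \tag{7}
$$

For $A=e^{i\sigma}(q+U+iV)$, the linearization of (4) is
$$
\mathcal L(U,V)=(BV,\,-L_+U-2\Gamma V),
$$
where
$$
L_-=\mu-WS,\qquad L_+=L_--2\mu\rho,\qquad B=L_--2h .
$$
The operators $L_\pm$ are bounded and self-adjoint for the product $(\xi,\zeta)=\sum\xi_n\bar\zeta_n/W_n$. Their essential spectrum is $[\Lambda,\mu+2]$. By (6) and (7),
$$
L_-q=0,\quad L_+q'=0,\quad L_+\partial_\mu q=-q,\quad (q,q)=2g,\quad(q,q')=0,\quad(q,\partial_\mu q)=\frac1{2s}. \tag{8}
$$
Both kernels are one-dimensional, because the Wronskian is constant.

**Lemma.** *(a) $L_-\ge\Lambda$ on $q^\perp$. (b) The spectrum of $L_+L_-$ lies in $\{0\}\cup[\Lambda^2,\infty)$, and $L_+L_-\mathbf 1=\Lambda^2\mathbf 1$.*

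*Proof.* (a) We have $W_n(t_{n+1}+t_{n-1})=2t_n$. For $x\notin\mathbb Z$ and finitely supported $\xi$, it follows that
$$((L_--\Lambda)\xi,\xi)=\sum t_nt_{n+1}\Big|\frac{\xi_{n+1}}{t_{n+1}}-\frac{\xi_n}{t_n}\Big|^2 .$$
Only one weight is negative, so $0$ is the only spectral point of $L_-$ below $\Lambda$. Integer $x$ follows by continuity.

(b) We use a lattice version of the Darboux conjugation known for the continuous NLS equation [9,10]. Set
$$
(\mathcal E\xi)_n=\frac{C_{n-1}\xi_{n+1}+C_{n+1}\xi_{n-1}}{C_n}-2\xi_n,\qquad
(\mathcal D\xi)_n=\frac{C_{n+1}\xi_{n+1}+C_{n-1}\xi_{n-1}}{C_n}-2\xi_n .
$$
For $z\ne0$ let $z_\pm=z\pm1/z$, $\lambda_z=\mu-z_+$, and
$$y_n=\mathcal Ez^n=z^n(cz_+-2-sz_-t_n).$$
Substituting $C_{n\pm1}=C_n(c\pm st_n)$, we find $WS(z^nt_n)=z^n(z_+t_n+scz_-/C_n^2)$ and
$$
\mathcal Dy=\lambda_z^2z^n,\qquad
L_-y=\lambda_z\Big(y-\frac{2s^2z^n}{C_n^2}\Big),\qquad
L_+\frac{z^n}{C_n^2}=-\lambda_z\frac{z^n}{C_n^2}-\frac{\mu\rho y}{s^2}.
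$$
The last two relations imply $L_+L_-y=\lambda_z^2y$. The case $z=1$ gives $L_+L_-\mathbf 1=\Lambda^2\mathbf 1$.

A finite-range operator is determined by its action on exponentials. Hence $\mathcal D\mathcal E=(\mu-S)^2$ and $L_+L_-\mathcal E=\mathcal E\mathcal D\mathcal E$. The three-term operator $\mathcal E$ maps the space of all sequences onto itself, so $L_+L_-=\mathcal E\mathcal D$. Finally, $\mathcal E\mathcal D$ and $\mathcal D\mathcal E$ have the same nonzero spectrum on $\ell^2$. ∎

### B. The critical damping

For $h>\Omega$ the zero background is unstable, so we assume $h<\Omega$, that is, $2h<\Lambda$. We regard $\Omega,h,\Gamma$ as independent parameters.

**Theorem 1.** *Let $0<h<\Omega$ and $\Gamma>0$. Then $0$ is an isolated, algebraically simple eigenvalue of $\mathcal L$. There is a number $\Gamma_c=\Gamma_c(\Omega,h,x)\geq0$ such that the rest of the spectrum lies in $\operatorname{Re}\lambda<0$ if $\Gamma>\Gamma_c$, while a nonreal pair of eigenvalues lies in $\operatorname{Re}\lambda>0$ if $\Gamma<\Gamma_c$. For every amplitude and center,*
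$$
\Gamma_c=0\ \text{ if }\ 21h\le\Omega,\qquad\text{and always}\qquad \Gamma_c^2<\tfrac34\,h(\Omega+h). \tag{9}
$$
*As $\beta\to\infty$, uniformly for $|x|\le\frac12$ and for $\hat h=2h/\mu$ in compact subsets of $(0,1)$,*
$$
\frac{\Gamma_c^2}{\mu^2}=\frac{\max\{0,\ 4\hat h^2\operatorname{sech}^2(\beta x)-(1-3\hat h)^2\}}{8(1+\hat h)}+o(1). \tag{10}
$$

The elimination of the damping in Step 1 below goes back to [2]. A Schur complement estimate was used for the continuous equation in [4], and the first statement in (9) is a lattice counterpart of the bound found there.

*Step 1: a scalar equation.* We have $Bq=-2hq$, and $B\ge\Lambda-2h>0$ on $q^\perp$. Eliminating $V$ shows that $\lambda$ is in the spectrum of $\mathcal L$ exactly when $L_+-\nu B^{-1}$ is not invertible, where
$$\nu=-\lambda(\lambda+2\Gamma).$$

Let $\Pi$ be the projection on $q^\perp$, and let $L_\perp$ be $\Pi L_+$ restricted to $q^\perp$. By (8), its kernel is spanned by $q'$. By the Lemma, $L_-^{1/2}L_\perp L_-^{1/2}$ has its spectrum in $\{0\}\cup[\Lambda^2,\infty)$. Thus $L_\perp\ge0$, and $L_\perp\ge\Lambda^2L_-^{-1}$ on a hyperplane of $q^\perp$. On $q^\perp$ we also have $\Lambda^2L_-^{-1}\ge\Lambda(\Lambda-2h)B^{-1}$. By the min-max principle, the operator
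$$H=B^{1/2}L_\perp B^{1/2}\quad\text{on }q^\perp$$
has a simple eigenvalue $0$, and the rest of its spectrum lies in $[\zeta_0,\infty)$, where $\zeta_0=\Lambda(\Lambda-2h)$.

Put $\hat q=q/\sqrt{2g}$, $\alpha=-(L_+\hat q,\hat q)$ and $w=\Pi L_+\hat q$. Let $\Sigma$ be the spectral measure of $H$ for the vector $B^{1/2}w$. Since $(w,q')=0$, it is supported in $[\zeta_0,\infty)$. For $\nu$ outside the spectrum of $H$, the operator $L_+-\nu B^{-1}$ is invertible exactly when its Schur complement
$$
\Phi(\nu)=\frac\nu{2h}-\alpha-\int\frac{d\Sigma(\zeta)}{\zeta-\nu}
$$
does not vanish.

Write $\partial_\mu q=\kappa\hat q+\xi$ with $\xi\perp q$. By (8), $\kappa=1/(2s\sqrt{2g})$, $L_\perp\xi=-\kappa w$, and $\alpha\kappa-(w,\xi)=\sqrt{2g}$. Consequently
$$
\alpha+\int\frac{d\Sigma}\zeta=M:=4sg=2\Big(1+\frac1c\Big)\Lambda<4\Lambda. \tag{11}
$$

By (7), $\alpha=s(2g+2/g-\theta)$. To bound $\theta$, let $e_n=t_{n+1}-t_n=g(1-t_nt_{n+1})>0$. Then $\sum e_n^2=4/g-2\theta$. Summing the identity
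$$t_{n+1}^3-t_n^3=e_n^3+3e_n-3e_n^2/g$$
gives $\sum e_n^2\ge4g/3$. Therefore $\theta\le2/g-2g/3$, and
$$
\tfrac23M\le\alpha\le M. \tag{12}
$$

*Step 2: the threshold.* We have $\Phi<0$ on $(-\infty,0]$, so no negative $\nu$ occurs and $\nu=0$ is isolated. The kernel of the Fredholm operator $\mathcal L$ is spanned by $(q',0)$. The functional
$$(U,V)\mapsto(U,B^{-1}q')+(V,q')/(2\Gamma)$$
annihilates the range of $\mathcal L$. On the kernel vector it takes the value
$$m(x)=(B^{-1}q',q')>0 .$$
Hence $\lambda=0$ is algebraically simple. The other root for $\nu=0$ is $-2\Gamma$, and each $\nu>0$ gives two roots with $\operatorname{Re}\lambda<0$.

Eigenvectors $\xi_j$ with $\operatorname{Im}\nu_j>0$ satisfy $(\nu_j-\bar\nu_k)(B^{-1}\xi_j,\xi_k)=0$. Their span is therefore neutral for $B^{-1}$ and meets $q^\perp$ only at $0$. This is the usual Pontryagin space count [11], and it allows at most one nonreal pair $\nu=\nu_1\pm i\nu_2$.

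If there is no such pair, set $\Gamma_c=0$. Otherwise, the imaginary part of $\Phi(\nu)=0$ shows that $2h\,d\Sigma/|\zeta-\nu|^2$ is a probability measure. Denote its mean by $2hR$, so that $2hR\geq\zeta_0$. The real part of $\Phi(\nu)=0$ gives
$$\nu_1=h(\alpha+R)>0 .$$
Both roots $\lambda=-\Gamma\pm\sqrt{\Gamma^2-\nu}$ have negative real part exactly when $\nu_2^2<4\Gamma^2\nu_1$. When this inequality is reversed, one root has positive real part. The threshold is therefore $\Gamma_c^2=\nu_2^2/(4\nu_1)$.

*Step 3: the bounds.* Apply Jensen's inequality, for this probability measure, to the convex function $|\zeta-\nu|^2/\zeta$. By (11),
$$2h(M-\alpha)\ge\frac{|2hR-\nu|^2}{2hR},$$
which rearranges to
$$
\nu_2^2\le h^2\big[4MR-(R+\alpha)^2\big]. \tag{13}
$$
Using (11) and (12), we obtain
$$
\Gamma_c^2\le h\Big[M-\frac{\alpha M}{R+\alpha}-\frac{R+\alpha}4\Big]\le h\big(M-\sqrt{\alpha M}\big)<4\Big(1-\sqrt{\tfrac23}\Big)h\Lambda<\tfrac34h\Lambda .
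$$
Moreover, $\nu_2\neq0$ in (13) requires $\sqrt R<\sqrt M+\sqrt{M-\alpha}$. Since $2hR\ge\zeta_0$, this forces
$$\Omega-h=\Lambda-2h<8(1+3^{-1/2})^2h<20h .$$
This proves (9).

*Step 4: large amplitudes.* By reflection we may take $0\le x\le\frac12$. Put $p=\tanh\beta x$. Uniformly, $t_0=-p$, and $t_n=\operatorname{sign}n+O(e^{-\beta})$ for $n\ne0$.

Conjugation by $W^{1/2}$ turns $L_-/\mu$ into a Jacobi matrix with diagonal $1$ and off-diagonal entries $-\frac12\sqrt{(1-gt_n)(1+gt_{n+1})}$. Up to $O(e^{-\beta/2})$ in norm, the only off-diagonal entries are $-\sqrt{(1\pm p)/2}$, joining the site $0$ to the sites $\pm1$. Likewise, $2\rho$ is asymptotic to $(1-p,\,2,\,1+p)$ on the sites $-1,0,1$, and to zero elsewhere.

After a rotation in the plane of the sites $\pm1$, the operators $B/\mu$ and $L_+/\mu$ are asymptotic to $1-\hat h$ and $1$ away from these three sites. On them they are asymptotic to
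$$
\begin{pmatrix}1-\hat h&-1&0\\-1&1-\hat h&0\\0&0&1-\hat h\end{pmatrix},\qquad
\begin{pmatrix}-1&-1&0\\-1&-p^2&-p\sqrt{1-p^2}\\0&-p\sqrt{1-p^2}&p^2\end{pmatrix}.
$$
The product of these matrices has the eigenvalue $0$ and the two roots of
$$\hat\nu^2-(1+\hat h)\hat\nu+\hat h\big[2-\hat h(1+p^2)\big]=0 .$$
The discriminant is $(1-3\hat h)^2-4\hat h^2(1-p^2)$.

The spectrum is upper semicontinuous in norm, and isolated eigenvalues persist. The pair $(\hat h,p)$ ranges over a compact set, and $\nu_1\ge h\alpha$ keeps $\nu_1/\mu^2$ away from zero. We may therefore pass to the limit in $\nu_2^2/(4\nu_1\mu^2)$, which gives (10). ∎

In the variables of (1), let $h_0=\sqrt{\delta^2-\gamma^2}$, with $0<\gamma<\delta$ and $h_0<\omega-2\delta$. By (9), the solitons are stable for all centers as soon as
$$
21h_0\le\omega-2\delta\qquad\text{or}\qquad4\gamma^2\ge3h_0(\omega-2\delta+h_0). \tag{14}
$$
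Neither $\delta$ nor $\gamma$ has to be small. The damped AL simulations of [1], with $\omega=1$, $\delta=0.022$ and $\gamma=0.02$, satisfy the first condition.

Formula (10) shows that solitons of one family need not share their stability. Fix $\frac15<\hat h<1$ and a ratio $\Gamma/\mu$ with
$$0<\frac{\Gamma^2}{\mu^2}<\frac{(1-\hat h)(5\hat h-1)}{8(1+\hat h)} .$$
For large $\beta$ the site-centered soliton is then unstable, while the bond-centered one is stable. This regime concerns (4) as a model in its own right, since averaging (1) always gives $\Delta<2$.

## IV. The rapidly driven lattice

### A. Periodic solitons and their stability

Let $\phi_x=\sqrt Ke^{i\sigma}q$. By a *periodic soliton* we mean an $\varepsilon$-periodic solution of (1) for which $u-b\mathbf 1$ stays close in $\ell^2$ to some $\phi_x$.

**Theorem 2.** *Let $0<\gamma<\delta$ and $h<\Omega$, and let $\varepsilon>0$ and $\chi\ge0$ be small enough.*

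*(a) For each $x\in\frac12\mathbb Z$, Eq. (1) has a periodic soliton with $u-b\mathbf 1=\phi_x+O(\varepsilon+\chi)$. It is unstable if $\Gamma<\Gamma_c(x)$.*

*(b) Suppose that $\Gamma>\Gamma_c(x)$ for all $x$, as is the case under (14). There is $r_0>0$, independent of $\varepsilon$ and $\chi$, with the following property. If $u(0)-b(0)\mathbf 1$ lies at distance $d_0\le r_0$ from the family $\{\phi_x\}$, then $u(t)-b(t)\mathbf 1$ stays within $O(d_0+\varepsilon+\chi)$ of the family for all $t\geq0$, and $u(t)$ converges in $\ell^2$ to a periodic soliton.*

*Proof.* We write vectors as $\xi=e^{i\sigma}(\xi_U+i\xi_V)$, so that $G_0'(\phi_x)=K\mathcal L$. By (6),
$$dP(\phi_x)\xi=\sqrt K\,\frac{2s}\beta\,(q',\xi_V).$$
The left null vector of $\mathcal L$, normalized by $\psi_x\phi_x'=1$, is therefore
$$
\psi_x\xi=\frac1{\sqrt K\,m(x)}\Big[(B^{-1}q',\xi_U)+\frac{\beta\,dP(\phi_x)\xi}{4s\Gamma\sqrt K}\Big]. \tag{15}
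$$
Since the zero eigenvalue is simple, the implicit function theorem gives a locally unique solution $\varphi(x)\in\ell^2$, $v(x)\in\mathbb R$ of
$$G(\varphi(x))=v(x)\,\phi_x',\qquad\psi_x(\varphi(x)-\phi_x)=0 .$$
All estimates are uniform in $x$ by shift invariance. In the $C^1$ norm, $\varphi-\phi_x=O(\chi+\varepsilon^2)$ and
$$
v(x)=\chi\,\psi_xG_\chi(\phi_x)+\varepsilon^2\psi_xG_2(\phi_x)+O((\chi+\varepsilon^2)^2). \tag{16}
$$
By symmetry $v$ is odd and $1$-periodic, so it vanishes on $\frac12\mathbb Z$. This proves existence in (a).

Consider the flow of (2) over a whole number of periods of total length $1+O(\varepsilon)$. Its derivative at such a zero is $e^{K\mathcal L}+O(\varepsilon+\chi)$. If $\Gamma<\Gamma_c(x)$, the spectral radius of this derivative exceeds one. A fixed point of a $C^2$ map with this property is unstable [12, Theorem 5.1.5].

For (b), write $a=\varphi(x)+r$ with $\psi_xr=0$. This is possible while $\|r\|\le r_1$, for a small fixed $r_1$. Put $\eta=\varepsilon+\chi+r_1$. Equation (2) gives
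$$\dot x\,\varphi'+\dot r=v\phi_x'+K\mathcal Lr+O\big(\eta(|v|+\|r\|)\big).$$
Applying $\psi_x$, and using $\psi_x\dot r=-\dot x\,\psi_x'r$, we get
$$
\dot x=v(x)+O\big(\eta(|v|+\|r\|)\big),\qquad \dot r=K\mathcal Lr+O\big(\eta(|v|+\|r\|)\big).
$$

The bounded operator $\mathcal M_x=K\mathcal L-\phi_x'\psi_x$ has its spectrum in the open left half-plane, uniformly in $x$. It agrees with $K\mathcal L$ on $\ker\psi_x$. Define the equivalent norm $N$ by
$$N^2=\int_0^\infty\|e^{t\mathcal M_x}r\|^2dt ,$$
which depends smoothly on $x$. Since $|v|+|v'|=O(\eta)$, for small $\eta$ there is a fixed $\kappa_0>0$ such that
$$\dot N\le-2\kappa_0N+O(\eta|v|).$$

*Outside the cone $N\le|v(x)|$* we have $\dot N\le-\kappa_0N$ and $\dot x=O(N)$. A solution that never enters the cone converges exponentially to a point with $r=0$ and $v(x)=0$.

*The cone is forward invariant.* On its boundary, wherever $v\neq0$,
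$$\frac d{dt}(N-|v|)\le(-2\kappa_0+O(\eta))|v|<0 ,$$
and the points with $N=v=0$ are equilibria.

*Inside the cone* we have $\|r\|=O(\chi+\varepsilon^2)$, so $r_1$ may be replaced by this bound, and
$$
\dot x=v(x)\,[1+O(\varepsilon+\chi)]. \tag{17}
$$
Thus $x$ moves monotonically to the next zero of $v$, and $N\le|v|\to0$.

In all cases $N(t)\le\max(N(0),\max|v|)$. This keeps $\|r\|<r_1$ when $r_0$ is small, and proves (b). ∎

The same estimates show that, in case (b), the periodic soliton at a zero $x_*$ of $v$ is exponentially stable if $v'(x_*)<0$ and unstable if $v'(x_*)>0$. They also show that there are no periodic solitons near the family other than those given by zeros of $v$. For Eq. (4) one has $v\equiv0$ and the argument is local in $x$. Hence each soliton of (4) with $\Gamma>\Gamma_c(x)$ is nonlinearly stable, and nearby solutions converge exponentially to a slightly shifted soliton.

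### B. The undamped lattice

**Theorem 3.** *Let $\gamma=\chi=0$ and $\omega>\delta>0$. For all small $\varepsilon$, Eq. (1) has a smooth family of periodic solitons $u=b\mathbf 1+\phi_x+O(\varepsilon)$, one for every $x\in\mathbb R$.*

*Proof.* Here $\sigma=0$, and $G(a)$ is purely imaginary for real $a$. On real sequences the derivative of $\operatorname{Im}G_0$ at $\phi_x$ is $-KL_+$, whose kernel and cokernel are spanned by $q'$. We can therefore solve
$$G(a)=i\lambda q',\qquad a\text{ real},\qquad a-\phi_x\perp q',$$
with $a-\phi_x=O(\varepsilon^2)$ and $\lambda\in\mathbb R$. Identity (5) gives
$$0=\lambda\sum q_n'(a_{n-1}-a_{n+1})=\lambda\Big[\sqrt K\,\frac{2s}\beta(q',q')+O(\varepsilon^2)\Big].$$
Hence $\lambda=0$. ∎

The link between momentum conservation and translation invariance is known for autonomous lattices [13,14]. Theorem 3 shows that it survives a strong periodic drive.

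### C. The drift of the center

When $\gamma>0$, identity (5) no longer forces $v$ to vanish. The drift will be expressed through $\theta$.

This function is even and elliptic, with periods $1$ and $i\pi/\beta$. It has one double pole per cell, at $x=-i\pi/(2\beta)$. The three zeros of $\theta'$ are therefore the other half-periods, so its real zeros are simple and form $\frac12\mathbb Z$. The Poisson formula
$$\theta(x)=\frac2\beta+\sum_{j\ge1}\frac{4\pi^2j\cos2\pi jx}{\beta^2\sinh(\pi^2j/\beta)}$$
shows that its maxima are at the integers.

**Theorem 4.** *Fix $\omega>0$, the waveform $F_0$, and the ratio $\gamma/\delta\in(0,1)$. Define $\beta$ by $2\cosh\beta=2+\omega$, and put*
$$
Q=\chi+\frac{J\,(2-\omega^2)}{2\sinh2\beta}\,\varepsilon^2\gamma^2 .
$$
*Let $\delta$ be small, and then let $\varepsilon$ and $\chi$ be small, depending on $\delta$. In the $C^1$ norm,*
$$
v(x)=\frac{\sinh^3\beta}{\gamma\beta^2}\Big[Q\,\theta'(x)+O\big(\delta(\chi+\varepsilon^2\gamma^2)\big)\Big]. \tag{18}
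$$
*There is a constant $C_*$, depending only on the fixed data, such that the following holds whenever $|Q|\ge C_*\delta(\chi+\varepsilon^2\gamma^2)$. Up to lattice shifts, Eq. (1) has exactly two periodic solitons near the family $\{\phi_x\}$. For $Q>0$ the site-centered one is exponentially stable and the bond-centered one is unstable. For $Q<0$ their roles are exchanged.*

*Proof.* For small $\delta$, condition (14) holds. We evaluate the two terms of (16).

*Step 1: the on-site nonlinearity.* The vector $G_\chi(\phi_x)$ has no $U$ component. By antisymmetry, the sums $\sum(q_{n+1}-q_{n-1})((S-2)q)_n$ and $\sum q_n^2(q_{n+1}^2-q_{n-1}^2)$ vanish. Using (6) and $(q,q')=0$, we get
$$
dP(\phi_x)G_\chi=-2K^2\sum q_n^3(q_{n+1}-q_{n-1})=\frac{2K^2s^3}\beta\,\theta' .
$$
Thus, with no smallness assumption on $\delta$,
$$
\psi_xG_\chi=\frac{K^2s^2}{2\gamma\,m(x)}\,\theta'(x). \tag{19}
$$

By (6), $L_-(nq)=(2s/\beta)q'$. Put $\bar n=\sum n\rho_n/(2g)$, so that $(n-\bar n)q\perp q$. Using (7), we find as $\delta\to0$
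$$
B^{-1}q'=\frac\beta{2s}(n-\bar n)q+O(\delta),\qquad m=\frac{\beta^2}{2s}+O(\delta). \tag{20}
$$
This gives the $\chi$ term of (18).

*Step 2: the drive.* From now on the soliton quantities are taken at $\delta=0$, so that $\Lambda=\omega$. The phase $\sigma$ does not depend on $\delta$.

The vector $d=-i\mathbf 1$ has constant components $(d_1,d_2)=(-\sin\sigma,-\cos\sigma)$, and $2d_1d_2=-\gamma/\delta$. Let $L(U,V)=(L_-V,-L_+U)$, and let $X''$ be the second derivative of the undamped AL field at the soliton. In (3) we have
$$\mathcal IZ=\sqrt\delta\,(\mathcal IF_0)\,Ld+O(\delta),\qquad Z'=L+\sqrt\delta\,F_0\,X''(d,\cdot)+O(\delta).$$
The mean of the outer factor $Z'$ in $G_2$ drops out, and $\langle F_0\mathcal I^2F_0\rangle=-J$. Evenness in $\sqrt\delta$ then gives
$$
G_2(\phi_x)=\delta J\,Y+O(\delta^2),\qquad Y=\tfrac12X''(Ld,Ld)-X''(d,L^2d).
$$

The factor $1/\Gamma$ in (15) is removed by (5). Since $P(\phi_x)=0$, its $\varepsilon^2$ coefficient at $a=\phi_x$ is
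$$dP(\phi_x)G_2=-2\gamma\langle P(\mathcal IZ)\rangle=-2\gamma\big[\delta J\,P(Ld)+O(\delta^2)\big].$$
Together with (20), this yields
$$
\psi_xG_2=\frac{\delta J}\beta\Big[\big((n-\bar n)q,\,Y_U\big)-P(Ld)\Big]+O(\delta^2). \tag{21}
$$
All these quantities are analytic in $x$ and $\delta$, so the remainders hold in $C^1$.

Let $k^-=L_-\mathbf 1=\mu-2W$ and $k^+=L_+\mathbf 1=k^--2\mu\rho$. By the Lemma,
$$Ld=(d_2k^-,\,-d_1k^+),\qquad L^2d=(-d_1L_-k^+,\,-d_2\omega^2\mathbf 1).$$
Also $X''(\xi,\zeta)_U=-2q(\xi_US\zeta_V+\zeta_US\xi_V)$. Hence
$$
Y_U=2d_1d_2\,q\big[k^-Sk^+-2L_-k^+-2\omega^2\big]=2d_1d_2\,q\big[\mu(S-2)k^+-2\omega^2\big].
$$
By (6), $q_{n+1}^2-q_{n-1}^2=-(\mu s/\beta)\,\partial_x\rho_n$. With (7), this gives
$$
P(Ld)=4\mu d_1d_2\sum\rho_n(q_{n+1}^2-q_{n-1}^2)=2d_1d_2\,\frac{2s^3}\beta\,\theta' .
$$
Since $\sum(n-\bar n)\rho_n=0$, Eq. (21) becomes
$$
\psi_xG_2=-\frac{\gamma J}\beta\Big[\mu\mathcal R-\frac{2s^3}\beta\theta'\Big]+O(\delta^2),\qquad
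\mathcal R(x)=\sum(n-\bar n)\rho_n\big((S-2)k^+\big)_n. \tag{22}
$$

*Step 3: the lattice sum.* The function $\mathcal R$ is odd and elliptic, with the same periods and pole location as $\theta$. Put $z=-\beta x-i\pi/2$. Near $z=0$, the only singular entries of $q^2$ and $\rho$ are
$$
q_0^2=-\frac{s^2}{z^2}+O(1),\qquad\rho_{\pm1}=\mp\frac g{2z}+\frac{1+g^2}4+O(z),
$$
while $\rho_0=1+O(z^2)$. Using $k^+=\omega-2q^2-2\mu\rho$, we find the leading singularities
$$
\bar n\sim-\frac1{2z},\qquad \sum n\rho_n\big((S-2)k^+\big)_n\sim(\rho_1-\rho_{-1})(-2q_0^2)\sim-\frac{2s^2g}{z^3}.
$$
Summation by parts gives
$$
\begin{aligned}
\sum\rho\,(S-2)k^+&=-2\sum q^2(S-2)\rho-2\mu\sum\rho\,(S-2)\rho\\
&=\frac{2\mu g^2-s^2(3-g^2)}{z^2}+O(z^{-1})=\frac{g^2(2-\omega^2)}{2z^2}+O(z^{-1}).
\end{aligned}
$$
So $\mathcal R$ has a pole of order at most three, with leading coefficient $-2s^2g+g^2(2-\omega^2)/4$. On the other hand, $\theta'\sim-2\beta/z^3$.

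Subtract from $\mathcal R$ the multiple of $\theta'$ that removes the triple pole. The difference is odd about the half-period $z=0$, so it has at most one simple pole per cell. It is therefore constant, and it vanishes by oddness. Hence
$$
\mathcal R=\frac1\beta\Big[s^2g-\frac{g^2(2-\omega^2)}8\Big]\theta' .
$$
As $\mu g=2s$, the terms in $s^3$ cancel in (22), leaving
$$
\psi_xG_2=\frac{\gamma J\,sg\,(2-\omega^2)}{4\beta^2}\,\theta'(x)+O(\delta^2).
$$

For fixed $\delta$, the remainder in (16) is absorbed in that of (18) once $\varepsilon$ and $\chi$ are small. This proves (18).

Finally, $v$ vanishes on $\frac12\mathbb Z$ by symmetry, and the zeros of $\theta'$ are simple. For large $C_*$, the $C^1$ estimate (18) shows that $v$ has no other zeros, and that $v'$ has the sign of $Q\theta''$ at each zero. The remarks after Theorem 2 complete the proof. ∎

For the pure AL lattice with a sinusoidal drive, (17) and (18) give the leading-order law
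$$
\dot x=\varepsilon^2\gamma\,\frac{(2-\omega^2)\sinh^2\beta}{32\pi^2\beta^2\cosh\beta}\,\theta'(x).
$$
The soliton settles on a site for $\omega<\sqrt2$ and on a bond for $\omega>\sqrt2$. The motion is very slow, and no finite-time averaging approximation of leading order detects it.

For $\varepsilon^2\ll\chi\ll1$, formula (19) selects the site-centered soliton throughout the region of Theorem 2(b). This confirms the pinning predicted in [1]. For $\omega>\sqrt2$, however, the drive overcomes this pinning when $\chi$ is below a threshold of order $\varepsilon^2\gamma^2$, given to leading order by $Q=0$.

## V. Conclusion

The stationary AL solitons found by adiabatic perturbation theory in [1] correspond to exact periodic solutions of the strongly driven lattice. Their family is attracting in the explicit region (14), with no restriction on the amplitude and no assumption of weak drive or damping. The arbitrary center predicted by averaging is exact in the undamped lattice. In the weakly damped lattice it gives way to two pinned states, whose stability is determined by the sign of $Q$.

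Our results for (1) require small $\varepsilon$ and $\chi$, with thresholds that we have not made explicit, and the closed formula (18) also requires small $\delta$. The DNLS case $\chi=1$, moving solitons and cnoidal waves are not treated here.
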